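\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The multiplicity of Markov codings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37D20; Secondary 37B10, 54F45.}
\keywords{Smale spaces, Markov partitions, resolving maps, dimension.}

\begin{abstract}
By a theorem of Rufus Bowen, an irreducible Smale space is a boundedly
finite-to-one factor of a shift of finite type. In this paper, we find
the best possible bound. It is $(d_s+1)(d_u+1)$, where $d_s$ and $d_u$
are the covering dimensions of the local stable and unstable sets, and
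it is attained by a Markov partition for the map itself, without
passing to a power. We also find the best bounds for the resolving maps
used to define Putnam's homology.
\end{abstract}
\maketitle

\section*{Introduction}

Smale spaces are David Ruelle's abstract models for uniformly
hyperbolic dynamics \cite{Ru}. Roughly speaking, a homeomorphism $f$ of
a compact metric space $X$ defines one when $X$ splits, near each point,
as the product of a set which $f$ contracts and a set which $f$ expands
(see Definition \ref{smale}). Anosov diffeomorphisms, the basic sets of
Axiom A diffeomorphisms and the solenoids of Williams all belong to this
class. The principal tool for their study is a Markov partition
\cite{Si,B1}, which presents an irreducible Smale space as a factor of a
shift of finite type. Bowen showed that a partition with $m$ rectangles
gives no point more than $m^2$ codes \cite{B2}. Let us call the supremum
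of the cardinalities of the fibres of a map its \emph{multiplicity}. How
small can the multiplicity of a Markov coding be made?

If one ignores the dynamics, the answer is due to Hurewicz: the least
multiplicity of a map from a zero-dimensional compact metric space onto
$X$ is $\dim X+1$. Kulesza \cite{Ku} attained the same bound by a factor
map, for every homeomorphism whose periodic points form a
zero-dimensional set, but his cover need not be of finite type. For
shifts of finite type, the classical partitions of the two-torus have
multiplicity four. For one-dimensional solenoids, Amini, Putnam and
Saeidi Gholikandi \cite{APS}, building on work of Yi \cite{Yi}, exhibit a
coding of multiplicity two for a power of the map, and use it to reduce
Putnam's homology \cite{P2} to a complex with two terms. In higher
dimensions the boundaries of Markov partitions are typically not smooth
\cite{B3}, so transversality is of no direct use. The question is an
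obvious one, although we have not seen it recorded as a conjecture, and
we know of no earlier general answer, even for toral automorphisms.

Our goal is to answer it for every irreducible Smale space. The least
multiplicity is $(d_s+1)(d_u+1)$, where $d_s$ and $d_u$ are the dimensions
of the local stable and unstable sets. The lower bound is an easy
application of Hurewicz's theorem, and the work lies in attaining it.

Our coding resembles that of \cite[\S 2]{APS}. There a code of a point is
determined by its right tail, and the flattening axiom leaves room for
only two tails. We construct codes which are again determined by their
right tails, and arrange that at arbitrarily late times only $d_u+1$
symbols are available. A set of marker times takes over the role of
flattening, and also makes it unnecessary to pass to a power. This works
when the stable sets are totally disconnected. In general, we first cut
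the stable sets, in such a way that the cuts which persist for all time
lie in a zero-dimensional set. We then make the coding one-to-one over
that set, which allows the cuts to be closed up again.

The first section below recalls what we need about Smale spaces and
dimension. The second contains the three constructions just described.
The third states the main results with some consequences, and then
assembles their proofs.

\section{Smale spaces}

\begin{definition}\label{smale}
A homeomorphism $f$ of a compact metric space $(X,d)$ is a \emph{Smale
space} if there are $\eps_X>0$, $0<\lambda<1$ and a continuous map
$(x,y)\mapsto[x,y]\in X$, defined for $d(x,y)\le\eps_X$, with the
following properties. Whenever both sides make sense,
\begin{gather*}
[x,x]=x,\qquad [x,[y,z]]=[x,z]=[[x,y],z],\qquad [fx,fy]=f[x,y].
\end{gather*}
For $\eps\le\eps_X$, distances in the \emph{local stable set}
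\[
X^s(x,\eps)=\{y: d(x,y)\le\eps,\ [x,y]=y\}
\]
are multiplied by at most $\lambda$ under $f$, and distances in the
\emph{local unstable set}
\[
X^u(x,\eps)=\{y: d(x,y)\le\eps,\ [x,y]=x\}
\]
are multiplied by at most $\lambda$ under $f^{-1}$.
\end{definition}

We use the letter $f$ for the homeomorphism of every system, and often
write $x_t$ for $f^tx$. A constant called $\eps$ is always so small that
the brackets we write are defined, and that two orbits which stay within
$2\eps$ of each other coincide.

The point $[x,y]$ lies in the local stable set of $x$ and the local
unstable set of $y$. For $x$ near $p$, we call $[x,p]$ the \emph{unstable
coordinate} and $[p,x]$ the \emph{stable coordinate} of $x$ at $p$. The
first is constant along local stable sets and the second along local
unstable sets. For small $u$ and $s$, they identify the \emph{box}
\[
B(p;u,s)=[X^u(p,u),X^s(p,s)]
\]
with a product. Strict inequalities in place of $\le u$ and $\le s$ give an
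open set $B^\circ(p;u,s)$. Two points are \emph{stably} (\emph{unstably})
\emph{equivalent} if the distance between their iterates tends to zero as
$t\to+\infty$ (as $t\to-\infty$). The classes $X^s(x)$ and $X^u(x)$ carry
the topologies in which the local sets are neighbourhoods.

\begin{theorem}[\cite{Re,Om}]\label{ombach}
For an expansive homeomorphism of a compact metric space $X$, the
following are equivalent.
\begin{enumerate}
\item It is a Smale space for some compatible metric.
\item It has the pseudo-orbit tracing property.
\item For each $\alpha>0$ there is $\beta>0$ such that, if $d(x,y)<\beta$,
some $w$ satisfies $d(w_t,x_t)\le\alpha$ for $t\ge0$ and
$d(w_t,y_t)\le\alpha$ for $t\le 0$.
\end{enumerate}
\end{theorem}

A Smale space is \emph{irreducible} if, for any non-empty open sets $U$ and
$V$, some $f^t(U)$ with $t\ge1$ meets $V$. Its periodic points are then
dense. The non-wandering set of any Smale space is a finite disjoint
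union of irreducible Smale spaces, and each $\omega$-limit set lies in one
of these pieces \cite{Ru}.

\subsection{Shifts of finite type and resolving maps}

A \emph{factor map} is a continuous surjection commuting with $f$. Between
Smale spaces, it commutes with the brackets of nearby points
\cite[\S 2.3]{P2}. If $X$ is irreducible and $\pi:Y\to X$ is a factor map
of Smale spaces, then \emph{some irreducible piece of $Y$ maps onto $X$}:
take the piece containing the $\omega$-limit set of a preimage of a point
whose $\omega$-limit set is $X$.

Shifts of finite type are Smale spaces, and so are their irreducible
pieces. A subshift is of finite type if and only if, for some $N$, any two
of its points which agree on $[-N,N]$ can be spliced at time $0$ to give
another of its points \cite[\S 2.1]{LM}.

A factor map is \emph{$s$-resolving} if it is injective on each stable
class, and \emph{$s$-bijective} if it carries each stable class
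bijectively to a stable class. The terms $u$-resolving and $u$-bijective
are obtained by reversing time, which also gives a second version of the
next lemma.

\begin{lemma}\label{resolving}
Let $\pi:Y\to X$ be an $s$-resolving factor map of irreducible Smale
spaces.
\begin{enumerate}
\item The map $\pi$ is finite-to-one and $s$-bijective, and is a
homeomorphism from $Y^s(y)$ to $X^s(\pi y)$ for each $y$.
\item There is $\kappa>0$ such that $\pi y=\pi y'$ and $d(y,y')<\kappa$
imply $y'\in Y^u(y,\kappa)$. Distinct points of a fibre satisfy
$d(y_t,y'_t)\ge\kappa$ for all large $t$.
\item For each $\alpha>0$ there is $\beta>0$ with
$X^s(\pi y,\beta)\subset\pi(Y^s(y,\alpha))$ for all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is in \cite[\S 2.5]{P2}. In (2), the point $[y,y']$ is stably
equivalent to $y$ and has the same image, so it equals $y$. If
$d(y_t,y'_t)<\kappa$ with $t\ge0$, it follows that
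$d(y,y')\le\lambda^t\kappa$, which gives the second assertion. For (3), fix
$y^0$. If $y$ is near $y^0$ and $x$ is near $\pi y$ in its local stable set,
then by (1) the point $[\pi y^0,x]$ has a preimage $w$ near $y^0$ in
$Y^s(y^0)$, and $[y,w]$ is a preimage of $x$ near $y$ in $Y^s(y)$. Compactness
makes the estimate uniform.
\end{proof}

\subsection{Dimension}

Dimension means covering dimension, and an upper bound which is negative
means that the set is empty. We use the sum and product theorems without
comment, as well as Hurewicz's theorem: a continuous image of a
zero-dimensional compact metric space, under a map of multiplicity at
most $n+1$, has dimension at most $n$. All of these are in
\cite[Chapter 1]{En}. A Smale space has finite dimension \cite{Ma}, and we put
\[
d_s(X)=\max_x\dim X^s(x,\eps),\qquad d_u(X)=\max_x\dim X^u(x,\eps).
\]
These numbers do not depend on $\eps$, and $\dim X\le d_s+d_u$. By Lemma
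\ref{resolving}, an $s$-bijective map of irreducible Smale spaces preserves
$d_s$ and a $u$-bijective one preserves $d_u$.

The following form of general position is used in the same way in
\cite{Ku,Li}.

\begin{lemma}\label{gp}
Let $E_1,\dots,E_m$ be non-empty closed subsets of a finite-dimensional
compact metric space, let $A$ be compact and let $W\supset A$ be open.
There is an open $V$ with $A\subset V\subset\overline V\subset W$ and
$\dim(E_j\cap\partial V)<\dim E_j$ for all $j$.
\end{lemma}

\begin{proof}
Each $E_j$ contains a zero-dimensional $F_\sigma$ set whose complement in
$E_j$ has smaller dimension. The union of these sets is zero-dimensional,
so $\partial V$ can be chosen to miss it.
\end{proof}

Call a set $E$ \emph{$k$-separated} if $E\cap f^j(E)=\emptyset$ for
$1\le j\le k$. The next lemma and its proof are those of Bonatti and
Crovisier \cite{BC}, Gutman \cite{Gu} and Szab\'o \cite{Sz}. We include the
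argument because periodic points must be allowed.

\begin{lemma}\label{marker}
Let $f$ be a homeomorphism of a compact metric space of dimension at most
$n$, let $k\ge1$ and put $N=(n+1)(2k+1)$. Let $C$ be a compact set with no
point of period at most $N$. There is an open set $F$, whose closure is
$k$-separated and has no point of period at most $N$, such that
$C\subset\bigcup_{0\le t<N}f^{-t}(F)$.
\end{lemma}

\begin{proof}
Call a finite family of open sets \emph{generic} if the closure of each
member is $N$-separated and
\[
\dim\bigcap_{a=1}^m f^{-t_a}(\partial G_a)\le n-m
\]
whenever $G_1,\dots,G_m$ are distinct members and $|t_a-t_b|<N$ for all
$a,b$. An orbit then meets the boundary of the union of the family at most
$n$ times in any $N$ consecutive steps. If a compact set lies in an
$N$-separated open set $W$, Lemma \ref{gp} lets us add to a generic family a
neighbourhood of it whose closure lies in $W$.

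Cover $C$ by finitely many compact sets, each with an $N$-separated open
neighbourhood. We treat them in turn, starting from the empty family.
Suppose the union $F$ of our generic family has $k$-separated closure. Let
$V$ be the next compact set, $V'$ its neighbourhood, and $V_0$ the compact
set of $x\in V$ with $x_0,\dots,x_{N-1}\notin F$.

Divide $\{0,\dots,N-1\}$ into $n+1$ blocks of length $2k+1$. For $x\in V_0$,
some block contains no time at which the orbit of $x$ is in $\overline F$.
Let $t(x)$ be its midpoint, and choose an open $W_x$ with
$x\in W_x\subset V'$ and $f^t(W_x)\cap\overline F=\emptyset$ for
$|t-t(x)|\le k$. Cover $V_0$ by finitely many compact sets
$A_x\subset W_x$. For each, add to the family a neighbourhood of
$f^{t(x)}(A_x)$ whose closure lies in $f^{t(x)}(W_x)$.

Every point of $V$ now enters the union in fewer than $N$ steps. The
closure of the union is still $k$-separated. Indeed, if
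$f^{t(x)+j}(W_x)$ meets $f^{t(y)}(W_y)$ with $1\le j\le k$, then
$t(x)+j=t(y)$ because $V'$ is $N$-separated. This is impossible, since
$2k+1$ divides $t(x)-t(y)$.
\end{proof}

\section{Covers with small fibres}

\subsection{Totally disconnected stable sets}

\begin{theorem}\label{rounding}
Let $Z$ be an irreducible Smale space with $d_s(Z)=0$ and $d_u(Z)=n$. Let
$K\subset Z$ be closed, invariant and of dimension at most zero. There are
an irreducible shift of finite type $\Sigma$ and an $s$-bijective factor
map $q:\Sigma\to Z$ of multiplicity at most $n+1$ such that every point of
$K$ has exactly one preimage.
\end{theorem}

The codes will be pseudo-orbits, as in Bowen's construction \cite{B4},
but each symbol will be dictated by the one after it. Put
\[
\omega(r)=\sup\{d([a,w],w): d(a,w)\le r\},
\]
which tends to zero with $r$. Fix $\eps$, then $0<\eps'\le\eps$ with
$\omega(\eps')\le\eps$, and then $\delta>0$ with
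$\delta+\omega(\delta)/(1-\lambda)\le\eps'/2$.

\begin{definition}
A \emph{rounding rule} is a map $\rho:Z\to Z$ with finite range such that
$d(\rho(w),w)\le\delta$ for all $w$ and, for some $\eta'>0$, $\rho$ is
constant on every set $Z^s(w,\eta')$. A \emph{code} for $x\in Z$ is a
sequence $(a_t)_{t\in\Z}$ in $\rho(Z)$ with
\[
d(a_t,x_t)\le\eps',\qquad a_t=\rho\bigl(f^{-1}[a_{t+1},x_{t+1}]\bigr)
\qquad(t\in\Z).
\]
\end{definition}

Given a code, write
\[
z_t=[a_t,x_t],\qquad w_t=f^{-1}z_{t+1},\qquad e_t=d(z_t,x_t).
\]
Both $z_t$ and $w_t$ lie in $Z^u(x_t,\eps)$. Moreover $a_t=\rho(w_t)$ and
$z_t=[a_t,w_t]$, so that
\begin{equation}\label{error}
d(w_t,x_t)\le\lambda e_{t+1},\qquad
e_t\le\lambda e_{t+1}+\omega\bigl(d(\rho(w_t),w_t)\bigr).
\end{equation}
Iterating gives $e_t\le\omega(\delta)/(1-\lambda)$, and hence the improved
bound $d(a_t,x_t)\le\eps'/2$.

\begin{lemma}\label{codes}
For any rounding rule, the codes form a shift of finite type. The map $q$
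which sends a code for $x$ to $x$ is an $s$-resolving factor map onto $Z$.
\end{lemma}

\begin{proof}
Expansiveness shows that $q$ is well defined. Given $x$ and $T$, put
$z_T=x_T$ and define $w_t,a_t,z_t$ for $t<T$ by the formulas above. The same
estimates hold, and a diagonal argument as $T\to\infty$ produces a code for
$x$. So $q$ is onto.

For fixed $a$, the map $y\mapsto\rho(f^{-1}[a,y])$ is locally constant, since
$[a,y]$ moves within one local stable set. Therefore a limit of codes for
points converging to $x$ is a code for $x$. Thus the set of codes is closed
and $q$ is continuous.

Suppose codes $a$ for $x$ and $a'$ for $x'$ agree on a long interval about
$0$, so that $x$ and $x'$ are very close, and put $x''=[x,x']$. We claim that
the sequence equal to $a'$ for $t\le0$ and to $a$ for $t\ge0$ is a code for
$x''$. For $t\ge0$, the point $x''_t$ is uniformly close to $x_t$, so the
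recursion holds by the local constancy just noted. For $t\le0$, the point
$x''_t$ is close to $x'_t$ in its local unstable set, so
$[a'_t,x''_t]=[a'_t,x'_t]$. The distance condition follows from the
improved bound. Hence the codes form a shift of finite type.

Finally, $x$ and $a_t$ determine all earlier symbols, so $q$ is
$s$-resolving.
\end{proof}

\begin{lemma}\label{selector}
For each $\eta>0$ there are $\eta'>0$ and a map $\nu:Z\to Z$ which is
constant on every $Z^s(w,\eta')$ and satisfies $d(\nu(w),w)<\eta$.
\end{lemma}

\begin{proof}
We may assume $\eta<\eps$. Consider the equivalence relation generated by
$w'\in Z^s(w,\eta')$. If it had a class of diameter at least $\eta$ for
arbitrarily small $\eta'$, there would be $\eta'$-chains in local stable
sets with diameter between $\eta/4$ and $\eta$. A Hausdorff limit of these
would be a non-degenerate continuum in a local stable set, contrary to
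$d_s(Z)=0$. Let $\nu$ choose one point from each class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rounding}]
We build a rule which is coarse on a marker set and very fine elsewhere.

\emph{The coarse part.} Since $\dim Z\le n$, there is a finite cover by
non-empty closed sets $A_l$ of diameter less than $\delta/4$, no $n+2$ of
which have a common point. For some $0<\gamma_0<\delta/4$, no ball of radius
$\gamma_0$ meets $n+2$ of them. Pick $b_l\in A_l$, and cover $K$ by finitely
many disjoint open sets of diameter less than $\gamma_0/2$. On each of these
open sets let $c$ be constant, equal to $b_l$ for some $A_l$ which meets
it. At any other point $w$ let $c(w)=b_l$ for some $A_l$ containing $w$. Then
$d(c(w),w)<\delta/2$, and there is $\gamma>0$ such that
\begin{equation}\label{coarse}
\begin{gathered}
\text{$c$ takes at most $n+1$ values on any ball of radius $\gamma$,}\\
\text{and only one if the centre of the ball is in $K$.}
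\end{gathered}
\end{equation}

\emph{The markers.} Choose $k$ with $\lambda^k\eps<\gamma/4$. Let $\Pi$ be the
finite set of points of period at most $(n+1)(2k+1)$. Choose an open
$W\supset\Pi$ so small that a point whose forward orbit stays in $W$ is
stably equivalent to a point of $\Pi$. Apply Lemma \ref{marker} to
$Z\setminus W$ to obtain $F$. By compactness there is a compact
$F_0\subset F$ which every point of $Z\setminus W$ eventually enters. There
is also a compact $k$-separated neighbourhood $F_1$ of $\overline F$ which
misses $\Pi$.

Replace $F_0$, $F$ and $F_1$ by their images under $f^m$, with $m$ large. Since
$f^{-m}$ shrinks local unstable sets, there is then $\eta_0>0$ such that,
whenever $w\in Z^u(x,\eps)$ and $d(w,w')<\eta_0$,
\begin{equation}\label{robust}
x\in F_0\ \Longrightarrow\ w'\in F\ \Longrightarrow\ x\in F_1.
\end{equation}
It remains true that $F_1$ is $k$-separated and misses $\Pi$, and that every
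point not stably equivalent to a point of $\Pi$ visits $F_0$ at arbitrarily
large times.

\emph{The rule.} Choose $0<\tau\le\delta/2$ so small that
$\theta=\omega(2\tau)/(1-\lambda)$ is less than $\gamma/4$, and distinct
points of $\Pi$ are more than $\theta+3\tau$ apart. Choose $0<\tau'<\tau/4$
with $\omega(2\tau')/(1-\lambda)<\tau/4$, and a finite $\tau'$-dense set $Q$.
Define
\[
\rho_0(w)=\begin{cases}
c(w)&\text{if } w\in F,\\
y&\text{if } w\notin F,\ y\in\Pi \text{ and } d(w,y)<\tau,\\
\text{a point of $Q$ within $\tau'$ of $w$}&\text{otherwise.}
\end{cases}
\]
Take $\nu$ from Lemma \ref{selector} with
$\eta<\min\{\eta_0,\tau',\gamma/4\}$, and put $\rho=\rho_0\circ\nu$. It moves
points by at most $\delta$, $2\tau$ and $2\tau'$ in the three cases, so it is
a rounding rule.

\emph{Counting codes.} Suppose first that $x$ is not stably equivalent to a
point of $\Pi$, and let $x_t\in F_0$. For $1\le j\le k$ we have
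$x_{t+j}\notin F_1$, so $\nu(w_{t+j})\notin F$ for every code of $x$, by
\eqref{robust}. Now \eqref{error} gives
$e_{t+1}\le\lambda^k\eps+\theta<\gamma/2$. Therefore $\nu(w_t)$ is within
$\gamma$ of $x_t$, and it lies in $F$ by \eqref{robust}. By \eqref{coarse},
the symbol $a_t=c(\nu(w_t))$ has at most $n+1$ possible values, and only one
if $x\in K$. This symbol determines all earlier ones, and $t$ can be taken
arbitrarily large. So $x$ has at most $n+1$ codes, and only one if $x\in K$.

Suppose next that $x$ is stably equivalent to $y\in\Pi$. Choose $t_0$ so that
$x_t\notin F_1$ and $x_t\in Z^s(y_t,\tau/4)$ for $t\ge t_0$. For such $t$ the
first case of $\rho_0$ is never used, so $e_t\le\theta$. Consequently
$\nu(w_t)$ is not within $\tau$ of any point of $\Pi$ other than $y_t$. Either
the second case applies, and then $z_t=[y_t,x_t]=x_t$, or the third does.
In both events $e_t\le\lambda e_{t+1}+\omega(2\tau')$, whence $e_t<\tau/4$ for
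$t\ge t_0$. But then $d(\nu(w_t),y_t)<\tau$, so $a_t=y_t$ for all $t\ge t_0$.
Thus $x$ has only one code.

To finish, restrict $q$ to an irreducible piece which maps onto $Z$, and
apply Lemma \ref{resolving}.
\end{proof}

\subsection{Cutting the stable sets}

Putnam \cite{P1} showed that every irreducible Smale space has a
$u$-bijective cover with totally disconnected stable sets. We need such a
cover with an additional property.

\begin{theorem}\label{cutting}
Let $X$ be an irreducible Smale space. There are an irreducible Smale space
$Z$ with $d_s(Z)=0$, a $u$-bijective factor map $\pi:Z\to X$, and a closed
invariant set $K\subset Z$ of dimension at most zero, such that every fibre
of $\pi$ is contained either in $K$ or in a single stable class.
\end{theorem}

Write $d_s=d_s(X)$ and fix $\eps$. Choose $r$ so that every box $B(p;4r,4r)$
has diameter less than $\eps/(d_s+2)$, and its image under $f^{-1}$ has
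diameter less than $\eps$. Choose $p_1,\dots,p_m$ so that, with the notation
$B_i(u,s)=B(p_i;u,s)$, the boxes $B_i(r,r)$ cover $X$. Put
\[
O_i=B_i^\circ(3r,3r),\qquad C_i=B_i(5r/2,2r).
\]

\begin{lemma}\label{walls}
There are relatively open sets $S_i\subset X^s(p_i,\eps)$ and compact sets
$\Theta_i\subset B_i^\circ(4r,2r)\setminus B_i(4r,r)$ with these properties.
\begin{enumerate}
\item $S_i$ contains $X^s(p_i,r)$, and all points of $\overline{S_i}$ are at
distance less than $2r$ from $p_i$.
\item $\Theta_i$ is a neighbourhood of $[X^u(p_i,3r),\partial S_i]$.
\item For every $k\ge1$, the set
$\Lambda_k=\bigcap_{j\in\Z}f^{jk}(\bigcup_i\Theta_i)$ contains no
non-degenerate continuum lying in a local unstable set.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set $J$ of indices \emph{small} if the points $p_j$, $j\in J$, are
pairwise within $3\eps$. For such $J$ and for $p$ near these points, put
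$E_J=\bigcap_{j\in J}[p,\partial S_j]$. Up to homeomorphism this does not
depend on $p$. Using Lemma \ref{gp} in $X^s(p_i,\eps)$, choose
$S_1,\dots,S_m$ one after another so that (1) holds and
$\dim E_J\le d_s-|J|$ for every non-empty small $J$.

If $X^u(x,\eps)$ meets $[X^u(p_j,3r),\partial S_j]$ for all $j\in J$, then $J$
is small and $[p,x]\in E_J$. So it meets at most $d_s$ of these compact sets.
By compactness, the same holds for sufficiently small neighbourhoods
$\Theta_j$ of them. Every continuum in
$X^u(x,\eps)\cap\bigcup_j\Theta_j$ therefore has diameter less than $\eps$.

Suppose $\Gamma$ is a continuum as in (3). For large $j$ and
$x\in f^{jk}(\Gamma)$, the continuum $f^{jk}(\Gamma)\subset X^u(x)$ is not
contained in $X^u(x,\eps)$. It thus has a subcontinuum in $X^u(x,\eps)$
joining $x$ to a point at distance $\eps$. This subcontinuum lies in
$\bigcup_i\Theta_i$, a contradiction.
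\end{proof}

For $y\in B_i^\circ(4r,4r)$ with $f^{-k}y\in B_j^\circ(4r,4r)$, put
\[
c_{ij}(y)=\bigl[f^{-k}[p_i,y],\,p_j\bigr]\in X^u(p_j).
\]
This is a locally constant function of $y$, because a small change in $y$
moves $f^{-k}[p_i,y]$ within a local stable set. Write
$I_i(y)=X^s([p_i,y],\lambda^k\eps)$. We fix $k$ so large that:
\begin{enumerate}
\item[(a)] $d(c_{ij}(y),[f^{-k}y,p_j])\le r/2$ and $f^kc_{ij}(y)\in I_i(y)$;
\item[(b)] if $I_i(y)$ meets $S_i$, then $[p_i,y]\in X^s(p_i,2r)$;
\item[(c)] if $y\in O_i\setminus\Theta_i$, then $I_i(y)$ is contained in
$S_i$ or disjoint from it.
\end{enumerate}
Here (a) is possible because $f^{-k}[p_i,y]$ is within $\lambda^k\eps$ of
$f^{-k}y$, while (b) and (c) follow from Lemma \ref{walls} and compactness.

Say that \emph{$j$ feeds $i$ at $y$} if $c_{ij}(y)$ is defined,
$d(c_{ij}(y),p_j)\le2r$ and $f^kc_{ij}(y)\in S_i$. By (a) and (b), this implies
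\begin{equation}\label{feed}
[f^{-k}y,p_j]\in X^u(p_j,5r/2),\qquad [p_i,y]\in X^s(p_i,2r).
\end{equation}

\begin{definition}
A \emph{labelling} of $x\in X$ is a sequence of sets
$D_t\subset\{i:x_t\in O_i\}$, $t\in\Z$, such that for all $t$:
\begin{enumerate}
\item[(L1)] some $j\in D_t$ has $x_t\in B_j(3r/2,3r/2)$;
\item[(L2)] if $x_t\in O_i$, then $i\in D_t$ exactly when some
$j\in D_{t-k}$ feeds $i$ at $x_t$.
\end{enumerate}
\end{definition}

We make two observations. First, by \eqref{feed} at times $t$ and $t-k$,
only indices $j$ with $x_{t-k}\in C_j$ contribute to (L2). Secondly, (L1) at
time $t-k$ and (L2) at time $t$ imply
\begin{equation}\label{forced}
i\in D_t\iff[p_i,x_t]\in S_i\qquad\text{whenever }x_t\in O_i\setminus\Theta_i.
\end{equation}
Indeed, by (c) there are two cases. If $I_i(x_t)$ misses $S_i$, nothing feeds
$i$. If it lies in $S_i$, the index supplied by (L1) feeds $i$, by (a). In
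particular, $i\in D_t$ whenever $x_t\in B_i(r,r)$, so (L1) holds at time $t$.

Let $\widehat Z$ be the set of pairs $(x,D)$ with $D$ a labelling of $x$. Let
$f$ act by $f$ on $x$ and by the shift on $D$, and put $\pi(x,D)=x$. Choose
continuous functions $\psi_i\ge0$ on $X$ which are positive exactly on $O_i$.
Give $\widehat Z$ the topology induced by $x$ and the coordinates
$\psi_i(x_t)\mathbf 1_{D_t}(i)$.

\begin{lemma}\label{labels}
The system $\widehat Z$ is a Smale space with totally disconnected local
stable sets, and $\pi:\widehat Z\to X$ is a $u$-resolving factor map.
\end{lemma}

\begin{proof}
Given $x$, define $D_t=\{i:x_t\in O_i,\ [p_i,x_t]\in S_i\}$ at $k$ consecutive
times and continue forwards by (L2). Condition (L1) persists. Letting the
starting time tend to $-\infty$ and using a diagonal argument gives a
labelling of $x$, so $\pi$ is onto.

Any sequence in $\widehat Z$ has a subsequence along which the base points
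converge to some $x$ and each $D_t$ is eventually constant. Delete from the
limiting $D_t$ those $i$ with $x_t\notin O_i$. The result is a labelling of
$x$: the boxes in (L1) and the boxes $C_j$ are compact subsets of $O_j$, and
feeding is locally constant. So $\widehat Z$ is compact.

If $(x,D)$ and $(x,D')$ are close, then $D_0$ and $D'_0$ agree at each $j$ with
$x\in C_j$, and hence $D_k=D'_k$. It follows that two labellings of $x$ whose
iterates are close at all sufficiently negative times are equal. Since $X$
is expansive, this shows that $\widehat Z$ is expansive and that $\pi$ is
$u$-resolving.

We next verify pseudo-orbit tracing. Let $z^{(t)}=(x^{(t)},D^{(t)})$ be a
pseudo-orbit with very small jumps, and let $x\in X$ trace $(x^{(t)})$. Define
\[
D_t=\{i: x_t\in O_i\text{ and some }j\in D^{(t)}_{-k}
\text{ feeds $i$ at $x_t$}\}.
\]
The functions $c_{ij}$ are uniformly locally constant on compact subsets of
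their domains. Therefore $D_t$ and $D^{(t)}_0$ agree at each $i$ for which
both $x_t$ and $x^{(t)}$ lie in $O_i$. Taking $i$ with $x^{(t)}\in B_i(r,r)$
proves (L1).

For (L2), suppose $j$ feeds $i$ at $x_t$, and that $j$ belongs to one of
$D^{(t)}_{-k}$ and $D_{t-k}$. By \eqref{feed}, the three nearby points
$x_{t-k}$, $f^{-k}x^{(t)}$ and $x^{(t-k)}$ lie in $B_j(11r/4,11r/4)$, where
$\psi_j$ is bounded away from zero. As $f^{-k}z^{(t)}$ is close to $z^{(t-k)}$,
we obtain
\[
j\in D^{(t)}_{-k}\iff j\in D^{(t-k)}_0\iff j\in D_{t-k}.
\]
So $D$ is a labelling. Where $D_t$ and $D_0^{(t)}$ disagree, $\psi_i$ is small
at both base points. Hence $(x,D)$ traces the pseudo-orbit, and Theorem
\ref{ombach} shows that $\widehat Z$ is a Smale space.

Finally, let $\Gamma$ be a connected subset of a small local stable set, and
let $(x,D)\in\Gamma$. Suppose that $f^t\pi(\Gamma)\subset X^s(x_t,\eps)$, as is
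true for $t=0$. Choose $j$ with $x_t\in B_j(r,r)$, so that $j\in D_t$. The set of
$(x',D')\in\Gamma$ with $j\in D'_t$ is open in $\Gamma$. It is also closed,
because for such points $x'_t$ lies in the compact subset $B_j(r,2r)$ of $O_j$.
It is thus all of $\Gamma$, and $f^t\pi(\Gamma)\subset B_j(r,2r)$. By the choice
of $r$, our supposition holds for $t-1$. Induction and expansiveness give
$\pi(\Gamma)=\{x\}$. The fibres of $\pi$ are totally disconnected, so $\Gamma$
is a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cutting}]
Let $Z$ be an irreducible piece of $\widehat Z$ which maps onto $X$. Then
$d_s(Z)=0$ and $\pi:Z\to X$ is $u$-bijective. Put
\[
\Lambda=\bigcup_{0\le l<k}f^{-l}(\Lambda_k),\qquad K=Z\cap\pi^{-1}(\Lambda).
\]
These are closed and invariant. By Lemma \ref{walls} and the sum theorem,
$\Lambda$ meets each local unstable set in a set of dimension at most zero. A
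small continuum in $Z$ lies in one local unstable set, because $d_s(Z)=0$,
and $\pi$ is injective there. Hence $K$ contains no non-degenerate continuum.

Suppose $(x,D)$ and $(x,D')$ are not stably equivalent. Then $D_t\ne D'_t$ for
arbitrarily large $t$. By (L2), $D_t\ne D'_t$ implies $D_{t-k}\ne D'_{t-k}$, so
the two labellings differ at all times in some residue class modulo $k$. By
\eqref{forced}, $x_t\in\bigcup_i\Theta_i$ at all these times. Thus
$x\in\Lambda$, and its whole fibre lies in $K$.
\end{proof}

\subsection{Closing the cuts}

\begin{theorem}\label{descent}
Let $\pi:Z\to X$ and $K$ be as in Theorem \ref{cutting}. Let $q:\Sigma\to Z$ be
an $s$-bijective factor map from an irreducible shift of finite type, under
which every point of $K$ has one preimage. There are an irreducible Smale
space $Y$ with $d_u(Y)=0$ and an $s$-bijective factor map $\pi_s:Y\to X$ with
\[
\#\pi_s^{-1}\{\pi z\}=\#q^{-1}\{z\}\qquad(z\in Z).
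\]
\end{theorem}

\begin{proof}
For $\xi,\xi'\in\Sigma$, write $\xi\approx\xi'$ if they have the same image $x$
in $X$ and either they are stably equivalent or $\pi^{-1}\{x\}\subset K$. This
is an invariant equivalence relation. A class over $x$ contains exactly one
point over each $z\in\pi^{-1}\{x\}$. If $\pi^{-1}\{x\}\subset K$, this is the
hypothesis on $q$. Otherwise $\pi^{-1}\{x\}$ lies in one stable class, and it
follows from $s$-bijectivity.

We show that $\approx$ is closed. Take $\kappa$ as in Lemma \ref{resolving}(2)
for both $q$ and $\pi$, with time reversed for $\pi$. Choose $0<\beta\le\kappa$
with $Z^s(q\xi,\beta)\subset q(\Sigma^s(\xi,\kappa/2))$ for all $\xi$. We claim
that points $\xi,\xi'$ with the same image $x$ in $X$ are inequivalent exactly
when, for some $t$,
\begin{equation}\label{open}
d(qf^t\xi,qf^t\xi')<\beta\qquad\text{and}\qquad d(f^t\xi,f^t\xi')>\kappa/2.
\end{equation}
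As this is an open condition, the claim will suffice.

If \eqref{open} holds, then $qf^t\xi'\in Z^s(qf^t\xi,\beta)$, so this point has a
preimage in $\Sigma^s(f^t\xi,\kappa/2)$. That preimage is not $f^t\xi'$. Hence
$q\xi'\notin K$, and $\xi'$ is not stably equivalent to $\xi$ because $q$ is
$s$-resolving. So $\xi\not\approx\xi'$. Conversely, if $\xi\not\approx\xi'$, then
$q\xi$ and $q\xi'$ are stably equivalent, and the preimage $\xi''$ of $q\xi'$ in
$\Sigma^s(\xi)$ differs from $\xi'$. For large $t$ we have
$d(f^t\xi'',f^t\xi')\ge\kappa$, while $d(f^t\xi,f^t\xi'')\to0$. This gives
\eqref{open}.

The quotient $Y=\Sigma/{\approx}$ is therefore compact and metrizable. Let
$h:\Sigma\to Y$ and $\pi_s:Y\to X$ be the induced factor maps. By the first
paragraph,
\[
(h,q):\Sigma\longrightarrow\{(y,z)\in Y\times Z:\pi_sy=\pi z\}
\]
is a continuous bijection, hence a conjugacy. We identify the two systems.
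The formula for the fibres follows at once.

If the orbits of $y$ and $y'$ stay close, then $\pi_sy=\pi_sy'$. For any $z$ over
this point, the orbits of $(y,z)$ and $(y',z)$ stay close in $\Sigma$, so $y=y'$.
Thus $Y$ is expansive.

We check condition (3) of Theorem \ref{ombach}. By compactness, it suffices
to consider sequences $y^j$ and $\bar y^j$ with a common limit $y$, having
preimages $\xi^j\to\xi$ and $\bar\xi^j\to\bar\xi$ in $\Sigma$. Put
$\alpha^j=[\xi^j,\xi]$. The points $\pi q\alpha^j$ converge to $\pi_sy$ within its
local unstable set. Since $\pi$ is $u$-bijective, they have preimages
$z^j\to q\bar\xi$ in $Z$. Then $\zeta^j=(h\alpha^j,z^j)$ converges to $\bar\xi$, so
$w^j=h[\zeta^j,\bar\xi^j]$ is defined for large $j$. The backward orbit of $w^j$
follows that of $\bar y^j$. Its forward orbit follows that of
$h\zeta^j=h\alpha^j$, and hence that of $y^j$. In each case the error tends to
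zero uniformly. So $Y$ is a Smale space, and it is irreducible as a factor
of $\Sigma$.

If $y,y'$ are stably equivalent and $\pi_sy=\pi_sy'=\pi z$, then $(y,z)$ and
$(y',z)$ are stably equivalent with the same image under $q$, so $y=y'$. Thus
$\pi_s$ is $s$-resolving. In the same way $h$ is $u$-resolving, because $\pi$ is.
By Lemma \ref{resolving}, $\pi_s$ is $s$-bijective and $d_u(Y)=d_u(\Sigma)=0$.
\end{proof}

\section{Multiplicity}

\subsection{Statement of the results}

Throughout this section, $X$ is an irreducible Smale space, $d_s=d_s(X)$ and
$d_u=d_u(X)$. We also fix a closed invariant set $H\subset X$ of dimension at
most zero, which may be empty.

\begin{theorem}\label{main}
Every factor map from a shift of finite type onto $X$ has multiplicity at
least
\[
(d_s+1)(d_u+1).
\]
There is a Markov partition for $(X,f)$ whose coding map has exactly this
multiplicity and gives each point of $H$ a single code.
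\end{theorem}

\begin{theorem}\label{pair}
There are irreducible Smale spaces $Y$ and $Z$ with $d_u(Y)=d_s(Z)=0$, an
$s$-bijective factor map $\pi_s:Y\to X$ of multiplicity $d_u+1$, and a
$u$-bijective factor map $\pi_u:Z\to X$ of multiplicity $d_s+1$. Each point of
$H$ has a single preimage under each map. Neither multiplicity can be
lowered by another choice of spaces and maps.
\end{theorem}

For a non-wandering Smale space, the least multiplicity is the maximum of
these values over its irreducible pieces. We record some consequences
before giving the proofs. The first holds because $\dim X\le d_s+d_u$, with
equality when one of the two terms vanishes.

\begin{corollary}
The bound $\dim X+1$ of Hurewicz and Kulesza is attained by a shift of finite
type if and only if $d_s=0$ or $d_u=0$.
\end{corollary}

\begin{corollary}
For a transitive Anosov diffeomorphism of a closed $n$-manifold whose stable
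bundle has rank $k$, the least multiplicity of a Markov coding is
$(k+1)(n-k+1)$.
\end{corollary}

The maps of Theorem \ref{pair} form an $s/u$-bijective pair in the sense of
\cite{P2}. The homology $H^s_N(X,f)$ is computed from a double complex whose
entry $(L,M)$ has degree $L-M$. That entry vanishes once $L$ reaches the
multiplicity of $\pi_s$ or $M$ reaches that of $\pi_u$ \cite[\S 5.1]{P2}. So the
two-term complex of \cite{APS} generalizes as follows.

\begin{corollary}
The homology $H^s_*(X,f)$ is computed by a double complex concentrated in
$0\le L\le d_u$, $0\le M\le d_s$. In particular, $H^s_N(X,f)=0$ unless
$-d_s\le N\le d_u$.
\end{corollary}

The vanishing statement alone can also be approached through groupoid
homology \cite{PY}. The point here is the size of the complex.

\begin{example}
A transitive expanding attractor of dimension $n$ has $d_s=0$ and $d_u=n$, so
its least multiplicity is $n+1$. The case $n=1$ is that of \cite{APS,Yi}.
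\end{example}

\begin{example}
Take the product of $m$ hyperbolic automorphisms of the two-torus. Any
product of Markov codings of the factors has multiplicity at least $4^m$. The
least multiplicity is $(m+1)^2$.
\end{example}

\subsection{Proofs}

We begin with the lower bounds.

\begin{lemma}\label{lower}
Let $\pi:Y\to X$ be a factor map from a Smale space with $d_u(Y)=0$. Its
multiplicity is at least $d_u+1$. If $Y$ is a shift of finite type, its
multiplicity is at least $(d_s+1)(d_u+1)$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is irreducible. Cover it by finitely many small boxes
$[U_v,S_v]$, where $U_v$ and $S_v$ are compact local unstable and stable sets of
a point $y^v$. The map $x\mapsto[x,\pi y^v]$ embeds the intersection of
$\pi[U_v,S_v]$ with any local unstable set of $X$ into $\pi(U_v)$. By the sum
theorem, some $\pi(U_v)$ has dimension at least $d_u$. By Hurewicz's theorem,
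this $U_v$ contains distinct points $\alpha^0,\dots,\alpha^{d_u}$ with the same
image. This proves the first assertion.

If $Y$ is a shift of finite type, recode it as the shift on the vertices of
a graph, so that the cylinders $[v]$ at time $0$ can serve as the boxes. By
symmetry, some $S_w$ contains distinct points $\beta^0,\dots,\beta^{d_s}$ with
the same image. Choose a path, of length $l$ say, from $w$ to $v$. Let
$\gamma^{ij}$ consist of the past of $\beta^j$, then this path, and then the
future of $\alpha^i$. These $(d_s+1)(d_u+1)$ points are distinct, and
\[
\gamma^{ij}=[\gamma^{i0},\beta^j],\qquad
f^l\gamma^{ij}=[\alpha^i,f^l\gamma^{0j}].
\]
Applying $\pi$ shows that $\pi\gamma^{ij}$ depends on neither $j$ nor $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pair}]
Take $\pi:Z\to X$ and $K$ from Theorem \ref{cutting}, so that $d_u(Z)=d_u$. As
$\pi$ is finite-to-one, the closed invariant set $K\cup\pi^{-1}(H)$ has
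dimension at most zero. Apply Theorem \ref{rounding} with this set, and then
Theorem \ref{descent}. We obtain $\pi_s:Y\to X$, of multiplicity at most
$d_u+1$ and one-to-one over $H$. Lemma \ref{lower} shows that equality holds and
that no smaller value is possible. The same argument for $f^{-1}$ gives
$\pi_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is Lemma \ref{lower}. Enlarge $H$ so that it contains a
periodic orbit, and take $\pi_s:Y\to X$ from Theorem \ref{pair}. Then $d_u(Y)=0$
and $d_s(Y)=d_s$. Apply Theorem \ref{rounding} to $(Y,f^{-1})$ and the set
$\pi_s^{-1}(H)$. This gives an irreducible shift of finite type $\Sigma$ and a
$u$-bijective map $q:\Sigma\to Y$ of multiplicity at most $d_s+1$, which is
one-to-one over $\pi_s^{-1}(H)$. The composition $\pi=\pi_s\circ q$ has
multiplicity at most $(d_s+1)(d_u+1)$ and is one-to-one over $H$.

It remains to see that $\pi$ is the coding map of a Markov partition. Let
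$\xi\in\Sigma$ have dense forward and backward orbits, and suppose
$\pi\xi'=\pi\xi$. The forward orbit of $\pi\xi$ accumulates at a point of $H$,
which has one preimage in $Y$. So $f^tq\xi$ and $f^tq\xi'$ come arbitrarily close
at arbitrarily large times, and $q\xi=q\xi'$ by Lemma \ref{resolving}(2). The
same argument in backward time gives $\xi=\xi'$. Thus a dense set of points of
$\Sigma$ are alone in their fibres.

Recode $\Sigma$ as a vertex shift with small cylinders $[v]$, and put
$R_v=\pi[v]$. These compact sets cover $X$ and are closed under the bracket. If
$\xi\in[v]$ is alone in its fibre, then $\pi\xi$ lies in no other $R_w$, so it is
an interior point of $R_v$. Hence each $R_v$ is the closure of its interior,
and its interior meets no other $R_w$. For the same reason, $v\to w$ is an
allowed transition exactly when some
$x\in\operatorname{int}R_v$ has $fx\in\operatorname{int}R_w$. Every preimage $\xi$
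of such an $x$ has symbols $v,w$ at times $0,1$. The stable slice $[x,R_v]$ is
the image of the points which agree with $\xi$ at all times $t\ge0$, so $f$ maps
it into $[fx,R_w]$. Similarly $f^{-1}[R_w,fx]\subset[R_v,x]$. The sets $R_v$
therefore form a Markov partition with coding map $\pi$.
\end{proof}

\end{document}
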